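\documentclass[reqno]{amsart}
\usepackage{amssymb,hyperref}

\newtheorem{lemma}{Lemma}[section]
\newtheorem{proposition}[lemma]{Proposition}
\newtheorem{theorem}[lemma]{Theorem}
\newtheorem{corollary}[lemma]{Corollary}
\newtheorem*{theoremA}{Theorem}
\newtheorem*{corollaryA}{Corollary}
\theoremstyle{definition}
\newtheorem{example}[lemma]{Example}
\newtheorem{definition}[lemma]{Definition}

\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\End}{End}
\DeclareMathOperator{\Aut}{Aut}
\DeclareMathOperator{\Ext}{Ext}
\DeclareMathOperator{\Tor}{Tor}
\DeclareMathOperator{\Spec}{Spec}
\DeclareMathOperator{\Sym}{Sym}
\DeclareMathOperator{\Sp}{Sp}
\DeclareMathOperator{\supp}{supp}
\DeclareMathOperator{\rank}{rank}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\ad}{ad}
\DeclareMathOperator{\gr}{gr}
\newcommand{\ot}{\otimes}
\newcommand{\CC}{\mathbb{C}}
\newcommand{\h}{\mathfrak{h}}
\newcommand{\m}{\mathfrak{m}}
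\newcommand{\K}{\mathcal{K}}
\newcommand{\Lf}{\mathcal{L}}
\newcommand{\Hb}{\overline{H}}

\title[Cohomology for restricted Cherednik algebras]{Cohomology and support for restricted rational Cherednik algebras}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We consider restricted rational Cherednik algebras and, more generally, quotients of a symplectic reflection algebra at $t=0$ by a central regular sequence. We determine the cohomological support of every simple module, for all groups and all parameters. The support is a linear space. It consists of those defining equations whose Hamiltonian vector fields vanish at the central character of the module. We show furthermore that the extensions between any two simples form a free module over the functions on this space, and we calculate the Poincar\'e series in terms of an explicit finite complex. In particular, all simples in a block have the same complexity, and this number can be read off from the Poisson geometry of the Calogero--Moser space.
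\end{abstract}

\maketitle

\section{Introduction}

This paper concerns the cohomology of restricted rational Cherednik algebras. To a complex reflection group $W\subset\operatorname{GL}(\h)$ and a parameter $c$ one associates the rational Cherednik algebra $H$ at $t=0$ \cite{EG}. This algebra has finite global dimension, and is free over the central polynomial subalgebra $\CC[\h]^W\ot\CC[\h^\ast]^W$. Its fiber $\Hb$ at the origin is the restricted rational Cherednik algebra, a symmetric algebra of dimension $|W|^3$ \cite{Gordon,BGS}.

Reduced enveloping algebras and small quantum groups are constructed in the same manner, and their cohomology has a well-known geometric description. Friedlander and Parshall attached support varieties to modules over a reduced enveloping algebra $U_\chi(\mathfrak g)$ \cite{FP86,FP88}. For reductive $\mathfrak g$, under standard hypotheses on the characteristic, Premet proved that the union of these varieties is the restricted nullcone of the stabilizer of $\chi$ \cite{Premet}. For small quantum groups at suitable roots of unity, the cohomology ring was calculated by Ginzburg and Kumar \cite{GK}, and the supports of the simples by Drupieski, Nakano, and Parshall \cite{DNP}.

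The corresponding problem for $\Hb$ is to find the support varieties of the simples, and the growth of their minimal resolutions. Two cases reduce to Tate's calculation for commutative complete intersections \cite{Tate}. These are the case $c=0$, and the case of a block which lies over a smooth point of the Calogero--Moser space $X=\Spec Z(H)$. As far as we know, the problem has remained open for blocks over singular points, which are the blocks with more than one simple module. We solve it here for arbitrary $W$ and $c$.

Our arguments apply to any symplectic reflection algebra $H$ at $t=0$, associated to a finite subgroup $G\subset\Sp(V)$. The center $Z$ of $H$ is a Poisson algebra. Consider a subspace $U\subset Z$ which is spanned by a regular sequence, and take $R=H/UH$. The polynomial ring $\CC[U]$, with generators in degree $2$, acts on extensions over $R$, and so each finite-dimensional $R$-module $M$ has a support $\supp(M)\subset U$. For a point $x$ in $X=\Spec(Z)$ at which $U$ vanishes, take
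\begin{equation}\label{eq:Ux}
U_x=\{f\in U:\ \{f,g\}(x)=0\text{ for all }g\in Z\}.
\end{equation}
So $U_x$ consists of the equations which are critical at $x$ along the symplectic leaf through $x$.

\begin{theoremA}[\ref{thm:main}]
Let $L$ and $L'$ be simple $R$-modules with central character $x$. The action of $\CC[U]$ on $\Ext^\ast_R(L,L')$ factors through $\CC[U_x]$, and $\Ext^\ast_R(L,L')$ is a finite free module over $\CC[U_x]$. For $e=\dim U_x$ and $\rho=\dim U/U_x$ we have
\[
\sum_i\dim\Ext^i_R(L,L')\,z^i=\frac{\sum_i\dim\Ext^i_H(L,L')\,z^i}{(1+z)^{\rho}\,(1-z^2)^{e}}.
\]
\end{theoremA}

The numerator is the Poincar\'e polynomial of a finite-dimensional complex $(\wedge^\ast V^\ast\ot\Hom_\CC(L,L'))^G$, whose differential is written down directly from the two modules (see \eqref{eq:finite}). We do not address the separate problem of constructing the simple modules. Their supports, however, require no such information.

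\begin{corollaryA}[\ref{cor:supp}]
Every simple $R$-module with central character $x$ has support equal to $U_x$.
\end{corollaryA}

The containment $\supp(L)\subset U_x$ follows from the existence of Hamiltonian derivations. For the opposite containment, and for freeness, we use the class $o\in\Ext^2_H(L,L)$ which obstructs the deformation of $L$ in the direction of the parameter $t$. We show that $o$ lifts to the hypersurface $H/(f)$ whenever $f$ lies in $U_x$. On the other hand, $o$ acts on $\Ext^\ast_H(L,L')$ as a Lefschetz operator. An operator of negative degree which commutes with a Lefschetz operator is zero, and this forces a change of rings spectral sequence to degenerate.

\subsection{Applications}

For the restricted Cherednik algebra we have the finite map $\Upsilon:X\to\h/W\times\h^\ast/W$, and the blocks of $\Hb$ are labeled by the points of $\Upsilon^{-1}(0)$.

\begin{theoremA}[\ref{thm:cherednik}]
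Let $x\in\Upsilon^{-1}(0)$ lie on the symplectic leaf $\Lf$. Every simple module in the corresponding block of $\Hb$ has complexity
\[
2\dim\h-\rank\big(d\Upsilon|_{T_x\Lf}\big).
\]
If the block is cuspidal, and $M$ is the sum of its simples, then $\Ext^\ast_{\Hb}(M,M)$ is free over a polynomial ring in $2\dim\h$ variables, with fiber $\Ext^\ast_H(M,M)$ at the origin.
\end{theoremA}

We obtain lower bounds for the Loewy lengths and representation dimensions of blocks in Corollary~\ref{cor:loewy}, and a closed formula for extensions between rigid modules in Example~\ref{ex:rigid}. In the case of a single equation, we find that $H/(f)$ has finite global dimension precisely when the hypersurface $f=0$ is transverse to all symplectic leaves (Corollary~\ref{cor:hyp}).

\subsection{Related works}

The cohomology operators and higher homotopies which we employ come from work of Gulliksen, Shamash, and Eisenbud \cite{Gulliksen,Shamash,Eisenbud}, and the resulting support theory for commutative complete intersections is developed by Avramov and Buchweitz in \cite{AB}. Negron and Pevtsova \cite{NP} prove finite generation of cohomology, and describe support via hypersurfaces, for fibers of noncommutative algebras of finite global dimension. Their finite generation theorem applies to $\Hb$, and we use it in Corollary~\ref{cor:loewy}.

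Brown and Gordon use Hamiltonian derivations to show that the algebras $H/\m_xH$ are constant along symplectic leaves \cite{BG}. Bellamy and Losev reduce the study of these algebras to the case of zero-dimensional leaves \cite{Bellamy,Losev}. Our results cover the zero-dimensional leaves, where that reduction gives no information.

The Lefschetz property of Section~\ref{sect:lefschetz} serves as a tool here. It is a finite-dimensional analog of Verbitsky's theorem for hyperholomorphic bundles \cite{Verbitsky}, and our proof is modeled on his. The required metric is provided by the method of Kempf and Ness \cite{KN,King}, as in Kronheimer's work in dimension $2$ \cite{Kronheimer}. We give a full proof since we know of no published reference.

\subsection{An outline}

Section~\ref{sect:sra} fixes the algebras under consideration. Sections~\ref{sect:homotopies} and~\ref{sect:defos} treat central regular sequences in an arbitrary algebra, and their interaction with a first order deformation. In Sections~\ref{sect:koszul} and~\ref{sect:lefschetz} we identify the obstruction class for a symplectic reflection algebra and establish the Lefschetz property. The main theorem is proved in Section~\ref{sect:main}, and applied to $\Hb$ in Section~\ref{sect:cherednik}.

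\section{Symplectic reflection algebras and their central reductions}
\label{sect:sra}

\subsection{The setup}

We work over $\CC$. Let $(V,\omega)$ be a symplectic vector space of dimension $2n>0$, and let $G\subset\Sp(V)$ be a finite subgroup. An element $s\in G$ is a symplectic reflection if $V_s=(1-s)V$ has dimension $2$. In this case $V=V^s\oplus V_s$, and we let $\omega_s$ denote the $2$-form which has radical $V^s$ and agrees with $\omega$ on $V_s$. Fix a conjugation invariant function $c$ on the symplectic reflections. Let $\tilde H$ be the quotient of $\CC[t]\ot(TV\rtimes G)$ by the relations
\begin{equation}\label{eq:rels}
[v,w]=t\,\omega(v,w)+\sum_s c_s\,\omega_s(v,w)\,s\qquad(v,w\in V),
\end{equation}
and take $H=\tilde H/t\tilde H$. We filter $H$ by placing $V$ in degree $1$ and $G$ in degree $0$. We use the following results of Etingof and Ginzburg \cite{EG}.
\begin{itemize}
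\item $\tilde H$ is free over $\CC[t]$, and $\gr H=\Sym(V)\rtimes G$.
\item The center $Z$ of $H$ has $\gr Z=\Sym(V)^G$. In particular $Z$ is a finitely generated domain of dimension $2n$, and $H$ is finite and torsion free over $Z$.
\end{itemize}
Take $X=\Spec(Z)$. Each simple $H$-module is finite-dimensional, and is annihilated by the maximal ideal $\m_x$ of a unique closed point $x\in X$, its central character.

For $g\in Z$ choose a lift $\tilde g\in\tilde H$. The formula
\begin{equation}\label{eq:ham}
\delta_g(q)=t^{-1}[\tilde g,\tilde q]\mod t
\end{equation}
defines a derivation of $H$, where $\tilde q$ is any lift of $q$. The bracket $\{g,f\}=\delta_g(f)$ on $Z$ is independent of the lifts, and is a Poisson bracket. The tangent space at $x$ to the symplectic leaf through $x$ consists of the functionals $f\mapsto\{g,f\}(x)$, for $g\in Z$.

\subsection{Central reductions}

\begin{definition}\label{def:reduction}
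Let $Q$ be an algebra, and let $U$ be a finite-dimensional subspace of its center. We call $R=Q/UQ$ a \emph{central reduction} of $Q$ if the Koszul complex $Q\ot\wedge^\ast U$ is a resolution of $R$.
\end{definition}

\begin{example}[Hypersurfaces]
For any nonzero $f\in Z$, the quotient $H/(f)$ is a central reduction of $H$.
\end{example}

\begin{example}[Restricted rational Cherednik algebras]\label{ex:restricted}
Let $G=W$ be a complex reflection group acting on $\h$, and take $V=\h\oplus\h^\ast$. Then $\CC[\h]^W\ot\CC[\h^\ast]^W$ is a central polynomial subalgebra, over which $H$ is free of rank $|W|^3$ \cite{EG,Gordon}. For $U$ the span of $2n$ homogeneous generators of this subalgebra, the corresponding central reduction is $\Hb$.
\end{example}

\section{Basics for higher homotopies and support}
\label{sect:homotopies}

In this section $R=Q/UQ$ is a central reduction of an arbitrary algebra $Q$. Lemma~\ref{lem:D} and Proposition~\ref{prop:ext} are due to Shamash and Eisenbud when $Q$ is commutative \cite{Shamash}, \cite[\S7]{Eisenbud}, and a dg version in the noncommutative setting is \cite[Lemma 4.2]{NP}. We recall the proofs in the form which we need.

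\subsection{Higher homotopies}\label{sect:D}

Let $f_1,\dots,f_r$ be a basis for $U$, and let $\chi_1,\dots,\chi_r$ be the dual basis. We grade $\CC[U]=\CC[\chi_1,\dots,\chi_r]$ by placing each $\chi_i$ in degree $2$.

Let $M$ be an $R$-module with a bounded resolution $\epsilon:P\to M$ by projective $Q$-modules, placed in cohomological degrees $\leq0$. Let $d$ be the differential of $P$. The complex $\End_Q(P)$ of graded endomorphisms has differential $[d,-]$ and cohomology $\Ext^\ast_Q(M,M)$. In particular, \emph{every cocycle of negative degree in $\End_Q(P)$ is a coboundary}. Here and below brackets denote graded commutators. By the order of a term in $\CC[U]\ot\End_Q(P)$ we mean its polynomial degree in the $\chi_i$.

\begin{lemma}\label{lem:D}
There is an element $D=d+\sum_{\alpha\neq0}\chi^\alpha\sigma_\alpha$ of degree $1$ in $\CC[U]\ot\End_Q(P)$ with $D^2=\sum_i\chi_if_i$.
\end{lemma}

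\begin{proof}
As $f_i$ annihilates $M$ there is a map $\sigma_i$ with $[d,\sigma_i]=f_i$. This solves the equation through order $1$. Suppose $D'$ solves it through order $m-1$, with $m\geq2$, and let $E$ be the term of order $m$ in $(D')^2$. The identity $[D',(D')^2]=0$ gives $[d,E]=0$. The coefficients of $E$ have degree $2-2m<0$, and are therefore coboundaries. So we can correct $D'$ by a term of order $m$. The process terminates since $P$ is bounded.
\end{proof}

We fix such an element $D$, and continue to write $\sigma_i$ for the coefficient of $\chi_i$. Note that $\sigma_\alpha$ has degree $1-2|\alpha|$.

\begin{lemma}\label{lem:lift}
Let $\theta_0\in\End_Q(P)$ be a cocycle of degree $2$, and suppose that $[\sigma_i,\theta_0]$ is a coboundary for $1\leq i\leq e$. Let $D'$ be obtained from $D$ by setting $\chi_{e+1}=\dots=\chi_r=0$. Then there is an element $\theta$ of degree $2$ in $\CC[\chi_1,\dots,\chi_e]\ot\End_Q(P)$, with constant term $\theta_0$, such that $[D',\theta]=0$.
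\end{lemma}

\begin{proof}
The hypothesis allows us to solve the equation through order $1$. Suppose $\theta'$ solves it through order $m-1$, with $m\geq2$, and let $E$ be the term of order $m$ in $[D',\theta']$. Since $(D')^2$ is central we have $[D',[D',\theta']]=0$, and so $[d,E]=0$. The coefficients of $E$ have degree $3-2m<0$, and we conclude as before.
\end{proof}

\subsection{Extensions and support}

For an $R$-module $N$ we take
\[
\K(M,N)=\CC[U]\ot\Hom_Q(P,N),\quad\text{with differential }\ \phi\mapsto\phi D.
\]
This is a dg $\CC[U]$-module, because the $f_i$ annihilate $N$.

\begin{proposition}\label{prop:ext}
The cohomology of $\K(M,N)$ is $\Ext^\ast_R(M,N)$. Reduction modulo the $\chi_i$ induces the restriction map $\Ext^\ast_R(M,N)\to\Ext^\ast_Q(M,N)$.
\end{proposition}

\begin{proof}
Let $\Gamma$ be the graded dual of $\CC[U]$. Then $F=\Gamma\ot(R\ot_QP)$, with differential $D$, is a complex of projective $R$-modules, and $\Hom_R(F,N)=\K(M,N)$. We claim that $F$ resolves $M$. Filter $F$ by the degree in $\Gamma$. The first page of the resulting spectral sequence is $\Gamma\ot\Tor^Q_\ast(R,M)$.

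Let $K=Q\ot\wedge^\ast U$ be the Koszul complex, with exterior generators $e_i$. We have quasi-isomorphisms
\[
R\ot_QP\longleftarrow K\ot_QP\longrightarrow K\ot_QM=\wedge^\ast U\ot M.
\]
Both $\sigma_i$ and multiplication by $e_i$ are null-homotopies for $f_i$ on $K\ot_QP$, so that $\sigma_i-e_i$ is a chain map of degree $-1$. It covers $\sigma_i$ on the left and $-e_i$ on the right. The first page is therefore $\Gamma\ot\wedge^\ast U\ot M$, with differential $-\sum_i\chi_i\ot e_i$. This is the dual Koszul complex tensored with $M$, and its cohomology is $M$ in degree $0$. This proves the claim. The final statement follows because the evident map $P\to F$ lifts the identity of $M$.
\end{proof}

Since $D$ lifts the differential of $F$ to $Q$ and has square $\sum_i\chi_if_i$, the $\chi_i$ act on extensions as the usual cohomology operators \cite{Gulliksen,Eisenbud}.

\begin{definition}
Suppose that $P$ is finitely generated. For finite-dimensional $N$ we let $\supp(M,N)\subset U$ denote the support of the finite $\CC[U]$-module $\Ext^\ast_R(M,N)$. We let $\supp(M)$ denote the union of the $\supp(M,N)$, over all such $N$.
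\end{definition}

By the long exact sequences in the second variable, it suffices to take the union over simple $N$.

\section{Deformations and Hamiltonian derivations}
\label{sect:defos}

We keep the notation of Section~\ref{sect:D}. Given a derivation $\delta$ of $Q$, a \emph{$\delta$-operator} on a $Q$-module is a $\CC$-linear endomorphism $u$ with
\[
u(qm)=q\,u(m)+\delta(q)m.
\]
Free modules admit $\delta$-operators, and hence so do projective modules. If $u$ is a $\delta$-operator of degree $0$ on $P$, and $\phi$ is in $\End_Q(P)$, then $[u,\phi]$ is $Q$-linear.

\subsection{Derivations annihilate cohomology}

\begin{proposition}\label{prop:upper}
Let $\delta$ be a derivation of $Q$, and let $N$ be an $R$-module on which each $\delta(f_i)$ acts as a scalar $\lambda_i$. Then multiplication by $\sum_i\lambda_i\chi_i$ on $\K(M,N)$ is null-homotopic, via a $\CC[U]$-linear homotopy.
\end{proposition}

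\begin{proof}
Choose a $\delta$-operator $u$ on $P$, and take $\eta=[u,D]\in\CC[U]\ot\End_Q(P)$. Then
\[
\eta D+D\eta=[u,D^2]=\sum_i\chi_i\,\delta(f_i).
\]
So $\phi\mapsto\phi\eta$ is the required homotopy.
\end{proof}

\subsection{Lifting the obstruction class}

Let $\tilde Q$ be a flat $\CC[t]/(t^2)$-algebra with $\tilde Q/t\tilde Q=Q$. Any central element $f$ of $Q$, with a chosen lift $\tilde f$, determines a derivation $\delta_f$ as in \eqref{eq:ham}. Suppose that we have lifted $P$ to a graded projective $\tilde Q$-module $\tilde P$, and $d$ to a $\tilde Q$-linear map $\tilde d$. Then
\[
\tilde d^{\,2}=t\,o
\]
for a unique $o\in\End_Q(P)$ of degree $2$. This element is a cocycle, as $\tilde d$ commutes with its square. We call it the \emph{obstruction cocycle}.

\begin{proposition}\label{prop:lower}
Let $f\in U$, and let $\sigma\in\End_Q(P)$ satisfy $[d,\sigma]=f$. If $M$ admits a $\delta_f$-operator, then $[\sigma,o]$ is a coboundary.
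\end{proposition}

\begin{proof}
Lift $\sigma$ to a $\tilde Q$-linear map $\tilde\sigma$. The operator $\tilde f-[\tilde d,\tilde\sigma]$ on $\tilde P$ commutes with $t$ and vanishes modulo $t$. So
\[
\tilde f-[\tilde d,\tilde\sigma]=t\,u
\]
for a $\CC$-linear endomorphism $u$ of $P$. As $[\tilde d,\tilde\sigma]$ is $\tilde Q$-linear, and $[\tilde f,\tilde q]=t\,\delta_f(q)$, we see that $u$ is a $\delta_f$-operator. We now take the commutator with $\tilde d$. We have $[\tilde d,\tilde f]=0$, by $\tilde Q$-linearity of $\tilde d$, and $[\tilde d,[\tilde d,\tilde\sigma]]=[\tilde d^{\,2},\tilde\sigma]=t[o,\sigma]$. Hence
\[
[\sigma,o]=[d,u].
\]
Let $u_M$ be a $\delta_f$-operator on $M$. The map $u_M\epsilon-\epsilon u:P\to M$ is $Q$-linear, and
\[
\epsilon\,[d,u]=-\epsilon ud=(u_M\epsilon-\epsilon u)\,d.
\]
So $[\sigma,o]$ becomes a coboundary under the quasi-isomorphism $\End_Q(P)\to\Hom_Q(P,M)$, and is therefore a coboundary itself.
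\end{proof}

For symplectic reflection algebras the hypothesis is verified as follows.

\begin{lemma}\label{lem:inner}
Let $M$ be a semisimple $H$-module which is annihilated by $\m_x$, and suppose $f\in Z$ satisfies $\{f,Z\}\subset\m_x$. Then $M$ admits a $\delta_f$-operator.
\end{lemma}

\begin{proof}
The derivation $\delta_f$ preserves $\m_xH$, and so acts on the finite-dimensional algebra $H/\m_xH$. It exponentiates to a one-parameter group of automorphisms of this algebra, and hence preserves the radical. The induced derivation of the semisimple quotient is inner, say $[a,-]$. The action of $a$ on $M$ is a $\delta_f$-operator.
\end{proof}

\section{Koszul resolutions and the obstruction class}
\label{sect:koszul}

We now take $Q=H$ and $\tilde Q=\tilde H/t^2\tilde H$. Let $M$ be a finite-dimensional $H$-module, and write $A_h$ for the action of $h\in H$ on $M$. Choose a basis $\{v_a\}$ for $V$, with dual basis $\{v^a\}$, and let $\iota_a$ denote contraction by $v^a$ on $\wedge^\ast V$. For a $2$-form $\beta$ we take $\iota_\beta=\sum_{a<b}\beta(v_a,v_b)\,\iota_a\iota_b$.

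Consider the projective $\tilde Q$-modules and maps
\[
\tilde P^{-i}=\tilde Q\ot_{\CC G}(\wedge^iV\ot M),\qquad \tilde d=\sum_a(R_{v_a}-A_{v_a})\,\iota_a,
\]
where $R_h$ is right multiplication by $h$ on $\tilde Q$. The expression for $\tilde d$ is $G$-invariant, and so it descends to the tensor product over $\CC G$. Let $(P,d)$ be the reduction modulo $t$, and let $\epsilon:P^0\to M$ be the action map.

\begin{lemma}\label{lem:koszul}
We have $\tilde d^{\,2}=-t\,\iota_\omega$, and $P$ is a projective resolution of $M$ over $H$.
\end{lemma}

\begin{proof}
The relations \eqref{eq:rels} give
\[
\tilde d^{\,2}=\sum_{a<b}\big([R_{v_a},R_{v_b}]+[A_{v_a},A_{v_b}]\big)\iota_a\iota_b=-t\,\iota_\omega+\sum_sc_s(A_s-R_s)\,\iota_{\omega_s}.
\]
Since $V_s$ has dimension $2$, the image of $\iota_{\omega_s}$ lies in $\wedge^\ast(V^s)$. For $y$ in this subspace we have $hs\ot y\ot m=h\ot y\ot sm$ in $\tilde P$. So the final sum vanishes.

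In particular $P$ is a complex. Filter it by placing $V$ in degree $1$, in both $H$ and $\wedge^\ast V$, and $M$ in degree $0$. The associated graded complex is the Koszul resolution of $\CC$ over $\Sym(V)$, tensored with $M$. Hence $P$ resolves $M$.
\end{proof}

Precomposition with $\iota_a$ is left multiplication by $v^a$ on $\wedge^\ast V^\ast$. So for an $H$-module $N$ we have
\begin{equation}\label{eq:finite}
\Hom_H(P,N)=\big(\wedge^\ast V^\ast\ot\Hom_\CC(M,N)\big)^G,\qquad \phi d=\sum_av^a\wedge[v_a,\phi].
\end{equation}
The obstruction cocycle is $o=-\iota_\omega$, and it acts on this complex by
\begin{equation}\label{eq:o}
\phi\,o=\omega\wedge\phi.
\end{equation}

\section{A Lefschetz property for semisimple modules}
\label{sect:lefschetz}

\begin{proposition}[{cf.\ \cite{Verbitsky}}]\label{prop:lefschetz}
Let $M$ and $N$ be finite-dimensional semisimple $H$-modules. For each $i\geq0$, multiplication by $\omega^i$ is an isomorphism
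\[
\Ext^{n-i}_H(M,N)\overset{\sim}\longrightarrow\Ext^{n+i}_H(M,N).
\]
\end{proposition}

The proof is given in Section~\ref{sect:lef_proof}. As $\Ext^\ast_H(M,N)$ is a summand of $\Ext^\ast_H(M\oplus N,M\oplus N)$, compatibly with $\omega$, we assume that $M=N$.

\subsection{A choice of metrics}

The finite group $G$ lies in a maximal compact subgroup of $\Sp(V)$. So $V$ has a basis $x_1,y_1,\dots,x_n,y_n$, with dual basis $\xi_1,\eta_1,\dots,\xi_n,\eta_n$, such that
\begin{itemize}
\item $\omega=\sum_i\xi_i\wedge\eta_i$,
\item $G$ preserves the Hermitian form for which the basis is orthonormal,
\item $G$ commutes with the antilinear map $J$ given by $Jx_i=y_i$ and $Jy_i=-x_i$.
\end{itemize}
We use this basis as our $\{v_a\}$. We have $\omega(Jv,Jw)=\overline{\omega(v,w)}$. The same identity holds for each $\omega_s$, since $J$ preserves $V^s$ and $V_s$. Adjoints are denoted by $\dagger$.

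\begin{lemma}[\cite{KN,King}]\label{lem:metric}
There is a $G$-invariant Hermitian inner product on $M$ for which $\sum_a[A_{v_a},A_{v_a}^\dagger]=0$.
\end{lemma}

\begin{proof}
Fix any invariant inner product. The reductive group $\Aut_G(M)$ acts on the space $\Hom_G(V,\End_\CC(M))$ of $TV\rtimes G$-module structures on $M$. A limit of the given structure along a one-parameter subgroup is the associated graded module for a filtration by submodules. As $M$ is semisimple this limit is isomorphic to $M$. So the orbit is closed, by the Hilbert--Mumford criterion, and the function $\sum_a\|A_{v_a}\|^2$ attains a minimum on it.

After changing the inner product we may assume that the minimum occurs at the given structure. The operator $\mu=\sum_a[A_{v_a},A_{v_a}^\dagger]$ is self-adjoint and commutes with $G$. The derivative of our function in the direction of $\mu$ is $2\tr(\mu^2)$, and so $\mu=0$.
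\end{proof}

\subsection{A curvature identity}

Fix an inner product as in Lemma~\ref{lem:metric}, and consider the graded algebra $\Omega=\wedge^\ast V^\ast\ot\End_\CC(M)$. The trace $\tr:\Omega\to\wedge^\ast V^\ast$ vanishes on graded commutators. We have two $G$-invariant elements $A$ and $B$ of degree $1$ in $\Omega$, given by the linear maps
\[
A(v)=A_v,\qquad B(v)=A_{Jv}^\dagger.
\]

\begin{lemma}\label{lem:curvature}
The element $\Phi=AB+BA$ is zero.
\end{lemma}

\begin{proof}
We have $\Phi(v,w)=[A(v),B(w)]-[A(w),B(v)]$. Since $A(Jv)^\dagger=B(v)$ and $B(Jv)^\dagger=-A(v)$, it follows that
\begin{equation}\label{eq:real}
\Phi(Jv,Jw)=\Phi(v,w)^\dagger.
\end{equation}
Also $\sum_i\Phi(x_i,y_i)=-\sum_a[A_{v_a},A_{v_a}^\dagger]=0$. So the matrix entries of $\Phi$ are primitive $2$-forms. This finishes the proof when $n=1$, and we assume $n\geq2$.

We claim that $\tr(\Phi^2)=0$. Taking adjoints in \eqref{eq:rels}, at $t=0$, gives
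\[
B^2=-\sum_s\bar c_s\,\omega_s\ot s^{-1}.
\]
Hence $\tr(A^2B^2)=-\sum_s\bar c_s\,\beta_s\wedge\omega_s$, where $\beta_s(v,w)=\tr([A_v,A_w]s^{-1})$. The product $\beta_s\wedge\omega_s$ depends only on the restriction of $\beta_s$ to $V^s$. This restriction is zero, as $A_v$ commutes with $s$ for $v\in V^s$. So $\tr(A^2B^2)=0$. Graded cyclicity of the trace gives
\[
\tr(ABAB)=-\tr(BABA),\qquad \tr(ABBA)=\tr(BAAB)=-\tr(A^2B^2),
\]
and the claim follows.

Now, there is a constant $\gamma\neq0$ such that
\[
\beta\wedge\beta'\wedge\omega^{n-2}=\gamma\sum_{a,b}\beta(v_a,v_b)\,\beta'(Jv_a,Jv_b)\ \omega^n
\]
for all primitive $2$-forms $\beta$ and $\beta'$. Indeed, the tensor $\sum_av_a\ot Jv_a$ is $\Sp(V)$-invariant, so that both sides are invariant bilinear forms on an irreducible representation of $\Sp(V)$. Both are nonzero at $\beta=\xi_1\wedge\xi_2$ and $\beta'=\eta_1\wedge\eta_2$. We apply this formula to the entries of $\Phi$, and use \eqref{eq:real}, to obtain
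\[
0=\tr(\Phi^2)\wedge\omega^{n-2}=\gamma\sum_{a,b}\tr\big(\Phi(v_a,v_b)\Phi(v_a,v_b)^\dagger\big)\ \omega^n.
\]
Thus $\Phi=0$.
\end{proof}

\subsection{Proof of Proposition~\ref{prop:lefschetz}}\label{sect:lef_proof}

\begin{proof}
Give $\Omega$ the inner product induced from $V$ and $M$, and consider the operators $d_A=[A,-]$ and $d_B=[B,-]$. By \eqref{eq:finite}, $(\Omega^G,d_A)$ is a complex with cohomology $\Ext^\ast_H(M,M)$. Write $\partial_v$ for contraction by $v\in V$ on $\wedge^\ast V^\ast$. We have
\[
d_A=\sum_i\big(\xi_i\ad A_{x_i}+\eta_i\ad A_{y_i}\big),\qquad d_A^\dagger=\sum_i\big(\partial_{x_i}\ad A_{x_i}^\dagger+\partial_{y_i}\ad A_{y_i}^\dagger\big).
\]
Let $\omega$ act by multiplication. Then $[d_A,\omega]=0$, while $[\partial_{x_i},\omega]=\eta_i$ and $[\partial_{y_i},\omega]=-\xi_i$. Therefore
\[
[d_A^\dagger,\omega]=\sum_i\big(\eta_i\ad A_{x_i}^\dagger-\xi_i\ad A_{y_i}^\dagger\big)=-d_B.
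\]
For the Laplacian $\Delta=d_Ad_A^\dagger+d_A^\dagger d_A$, Lemma~\ref{lem:curvature} now gives
\[
[\Delta,\omega]=-(d_Ad_B+d_Bd_A)=-[\Phi,-]=0.
\]
As $\Delta$ is self-adjoint it commutes with $\omega^\dagger$ as well. The operators $\omega$ and $\omega^\dagger$ generate an action of $\mathfrak{sl}_2$ on $\Omega^G$, for which the elements of degree $j$ have weight $j-n$. The kernel of $\Delta$ on $\Omega^G$ is thus an $\mathfrak{sl}_2$-submodule. It maps isomorphically onto cohomology, compatibly with $\omega$, and the result follows.
\end{proof}

We use the proposition in the following form.

\begin{corollary}\label{cor:negative}
For $M$ and $N$ as in Proposition~\ref{prop:lefschetz}, any linear endomorphism of $\Ext^\ast_H(M,N)$ which is of negative degree and commutes with $\omega$ is zero.
\end{corollary}

\begin{proof}
By Proposition~\ref{prop:lefschetz}, $\omega$ is the raising operator for an action of $\mathfrak{sl}_2$ in which degree $j$ has weight $j-n$. A nonzero endomorphism as in the statement would be a highest weight vector of negative weight in a finite-dimensional representation.
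\end{proof}

\section{Cohomology and support for central reductions}
\label{sect:main}

Fix a central reduction $R=H/UH$ and a point $x\in X$ at which $U$ vanishes. We have the subspace $U_x\subset U$ of \eqref{eq:Ux}, and take $e=\dim U_x$ and $\rho=\dim U/U_x$.

\subsection{Freeness of cohomology}

\begin{theorem}\label{thm:main}
Let $M$ and $N$ be finite-dimensional semisimple $R$-modules which are annihilated by $\m_x$. Then the action of $\CC[U]$ on $\Ext^\ast_R(M,N)$ factors through $\CC[U_x]$, and $\Ext^\ast_R(M,N)$ is finite and free over $\CC[U_x]$. Furthermore
\begin{equation}\label{eq:series}
\sum_i\dim\Ext^i_R(M,N)\,z^i=\frac{\sum_i\dim\Ext^i_H(M,N)\,z^i}{(1+z)^{\rho}\,(1-z^2)^{e}}.
\end{equation}
When $U_x=U$, restriction identifies $\CC\ot_{\CC[U]}\Ext^\ast_R(M,N)$ with $\Ext^\ast_H(M,N)$.
\end{theorem}

\begin{proof}
Choose the basis $f_1,\dots,f_r$ of $U$ so that $f_1,\dots,f_e$ span $U_x$. Then $\CC[U_x]$ is the quotient of $\CC[U]$ by $\chi_{e+1},\dots,\chi_r$. Let $P$ be the resolution of Lemma~\ref{lem:koszul}, and take
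\[
\K=\K(M,N),\qquad \K'=\CC[U_x]\ot_{\CC[U]}\K.
\]

We first show that there is an isomorphism of graded $\CC[U_x]$-modules
\begin{equation}\label{eq:step1}
H^\ast(\K')\cong\CC[U_x]\ot\Ext^\ast_H(M,N).
\end{equation}
For $i\leq e$ the module $M$ admits a $\delta_{f_i}$-operator, by Lemma~\ref{lem:inner}. So $[\sigma_i,o]$ is a coboundary, by Proposition~\ref{prop:lower}, and Lemma~\ref{lem:lift} provides a lift $\theta$ of $o$. The map $\phi\mapsto\phi\theta$ is then a $\CC[U_x]$-linear chain endomorphism of $\K'$.

Filter $\K'$ by the powers of the ideal $(\chi_1,\dots,\chi_e)$. This filtration is finite in each degree. The associated spectral sequence is one of $\CC[U_x]$-modules, and has first page $\CC[U_x]\ot\Ext^\ast_H(M,N)$. The endomorphism $\theta$ preserves the filtration, and acts on the first page as $1\ot\omega$, by \eqref{eq:o}.

Suppose that the differentials $d_1,\dots,d_{m-1}$ vanish, for some $m\geq1$. Then the $m$-th page is equal to the first, and
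\[
d_m=\sum_{|\alpha|=m}\chi^\alpha\ot\tau_\alpha
\]
for endomorphisms $\tau_\alpha$ of $\Ext^\ast_H(M,N)$ of degree $1-2m<0$. As $d_m$ commutes with $1\ot\omega$, each $\tau_\alpha$ commutes with $\omega$. So $d_m=0$, by Corollary~\ref{cor:negative}. The spectral sequence therefore degenerates at the first page. In particular $H^\ast(\K')$ surjects onto $\Ext^\ast_H(M,N)$, and any homogeneous lift of a basis freely generates $H^\ast(\K')$ over $\CC[U_x]$. This proves \eqref{eq:step1}. When $U_x=U$ we have $\K'=\K$, and the final claim of the theorem follows by Proposition~\ref{prop:ext}.

We next compare $\K'$ with $\K$. For $g\in Z$ the element $\delta_g(f_i)$ acts on $N$ as the scalar $\{g,f_i\}(x)$. By Proposition~\ref{prop:upper}, the linear form $f\mapsto\{g,f\}(x)$ on $U$ is then null-homotopic on $\K$. As $g$ varies these forms run through a subspace of $U^\ast$ whose common kernel is $U_x$. So each of $\chi_{e+1},\dots,\chi_r$ is null-homotopic on $\K$, via a $\CC[U]$-linear homotopy.

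As $\K$ is free over $\CC[U]$, the quotient $\K'$ is quasi-isomorphic to the iterated mapping cone of $\chi_{e+1},\dots,\chi_r$ on $\K$. The cone of a null-homotopic map $\K[-2]\to\K$ is isomorphic to $\K\oplus\K[-1]$ as a dg $\CC[U]$-module, and the remaining $\chi_i$ are again null-homotopic on this sum. By induction we obtain an isomorphism of graded $\CC[U]$-modules
\begin{equation}\label{eq:step2}
H^\ast(\K')\cong\Ext^\ast_R(M,N)\ot\wedge^\ast\CC^{\rho},
\end{equation}
where $\CC^\rho$ lies in degree $1$. By \eqref{eq:step1} and \eqref{eq:step2}, $\Ext^\ast_R(M,N)$ is a graded summand of a finite free $\CC[U_x]$-module, and hence is itself finite and free. A comparison of Hilbert series gives \eqref{eq:series}.
\end{proof}

\subsection{Supports and hypersurfaces}

Recall that the complexity of a module over a finite-dimensional algebra is the polynomial rate of growth of its minimal projective resolution. It is the order of the pole at $z=1$ of the Poincar\'e series of extensions into the sum of the simples, when this series is of the form \eqref{eq:series}.

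\begin{corollary}\label{cor:supp}
Every simple $R$-module $L$ with central character $x$ has $\supp(L)=U_x$. When $R$ is finite-dimensional, $L$ has complexity $\dim U_x$. Any finite-dimensional $R$-module which is annihilated by a power of $\m_x$ has support contained in $U_x$.
\end{corollary}

\begin{proof}
Suppose $M$ is annihilated by a power of $\m_x$, and let $L'$ be simple. If $L'$ has central character other than $x$ then $\Ext^\ast_R(M,L')=0$, since some element of $Z$ acts as zero on $M$ and invertibly on $L'$. Otherwise $\supp(M,L')\subset U_x$, by Proposition~\ref{prop:upper}. Finally, $\Ext^\ast_R(L,L)$ is a nonzero free module over $\CC[U_x]$, by Theorem~\ref{thm:main}.
\end{proof}

\begin{corollary}\label{cor:hyp}
Let $f\in Z$ be nonzero, and let $L$ be a simple $H/(f)$-module with central character $x$. Then $L$ has finite projective dimension over $H/(f)$ if and only if the Hamiltonian vector field of $f$ is nonzero at $x$. The algebra $H/(f)$ has finite global dimension if and only if this vector field has no zeros on the hypersurface $f=0$.
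\end{corollary}

\begin{proof}
Take $U=\CC f$. If the vector field vanishes at $x$ then $e=1$, and $\Ext^\ast_{H/(f)}(L,L)$ is unbounded. Otherwise $e=0$, and \eqref{eq:series} shows that $\Ext^i_{H/(f)}(L,L')=0$ for all simple $L'$ and all $i\geq2n$. We conclude by two standard facts about algebras which are finite over a commutative Noetherian ring. Namely, the projective dimension of a finite module is detected by extensions into simples, and the global dimension is the supremum of the projective dimensions of the simples.
\end{proof}

\section{Restricted rational Cherednik algebras}
\label{sect:cherednik}

We consider $\Hb$ as in Example~\ref{ex:restricted}, so that $n=\dim\h$. The central subalgebra $\CC[\h]^W\ot\CC[\h^\ast]^W$ determines a finite map
\[
\Upsilon:X\to\h/W\times\h^\ast/W,
\]
and $U$ is identified with the cotangent space of the target at the origin. By \cite{Gordon}, the simple $\Hb$-modules are labeled by the irreducible representations of $W$, and central characters give a bijection between the blocks of $\Hb$ and the closed points of $\Upsilon^{-1}(0)$. We write $\Hb_x$ for the block at $x$. It is called \emph{cuspidal} if $\{x\}$ is a symplectic leaf.

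\subsection{Supports for blocks}

\begin{theorem}\label{thm:cherednik}
Let $W$ be any complex reflection group, let $c$ be any parameter, and let $x\in\Upsilon^{-1}(0)$ lie on the symplectic leaf $\Lf$. Every simple $\Hb_x$-module has support equal to the annihilator of $d\Upsilon(T_x\Lf)$ in $U$, and has complexity
\[
e_x=2n-\rank\big(d\Upsilon|_{T_x\Lf}\big)\ \geq\ \operatorname{codim}_X\Lf.
\]
If $\Hb_x$ is cuspidal, and $M$ is the sum of its simples, then $\Ext^\ast_{\Hb}(M,M)$ is free over $\CC[\chi_1,\dots,\chi_{2n}]$, and restriction induces an algebra isomorphism
\[
\Ext^\ast_{\Hb}(M,M)/(\chi_1,\dots,\chi_{2n})\overset{\sim}\longrightarrow\Ext^\ast_H(M,M).
\]
\end{theorem}

\begin{proof}
The space $T_x\Lf$ consists of the values at $x$ of the Hamiltonian vector fields. So $U_x$ is the annihilator of $d\Upsilon(T_x\Lf)$, and $U_x=U$ in the cuspidal case. We apply Theorem~\ref{thm:main} and Corollary~\ref{cor:supp}.
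\end{proof}

\begin{corollary}\label{cor:loewy}
If $e_x>0$, then the representation dimension and the Loewy length of $\Hb_x$ are both at least $e_x+1$. For a cuspidal block they are at least $2n+1$.
\end{corollary}

\begin{proof}
The completion of $H$ at the ideal generated by $U$ has finite global dimension, and is finite and free over a power series ring. In this situation \cite[Corollary 4.7]{NP} says that extensions between finite $\Hb$-modules are finite over a polynomial ring which acts through Hochschild cohomology. So $\Hb$, and hence $\Hb_x$, satisfies the finite generation condition (Fg). These algebras are also symmetric \cite{BGS}. For a non-semisimple self-injective algebra which satisfies (Fg), the representation dimension is greater than the maximal complexity of a module, and is at most the Loewy length \cite{Bergh}.
\end{proof}

\subsection{An example}

\begin{example}[Rigid modules]\label{ex:rigid}
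Suppose that $\h^W=0$. A simple $\Hb$-module is called rigid if $V=\h\oplus\h^\ast$ acts on it as zero, so that it is just an irreducible representation of $W$. Bellamy and Thiel prove that rigid modules lie in cuspidal blocks, and give examples at nonzero $c$ \cite{BT}. For rigid modules $\lambda$ and $\mu$ the differential in \eqref{eq:finite} vanishes. If they lie in the same block, Theorem~\ref{thm:main} therefore gives
\[
\sum_i\dim\Ext^i_{\Hb}(\lambda,\mu)\,z^i=\frac{1}{(1-z^2)^{2n}}\cdot\frac1{|W|}\sum_{w\in W}\overline{\tr_\lambda(w)}\,\tr_\mu(w)\,{\det}_V(1+zw).
\]
\end{example}

\begin{thebibliography}{99}

\bibitem{AB} L.~L. Avramov and R.-O. Buchweitz, \emph{Support varieties and cohomology over complete intersections}, Invent. Math. \textbf{142} (2000).

\bibitem{Bellamy} G. Bellamy, \emph{Cuspidal representations of rational Cherednik algebras at $t=0$}, Math. Z. \textbf{269} (2011).

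\bibitem{BT} G. Bellamy and U. Thiel, \emph{Cuspidal Calogero--Moser and Lusztig families for Coxeter groups}, J. Algebra \textbf{462} (2016).

\bibitem{Bergh} P.~A. Bergh, \emph{Representation dimension and finitely generated cohomology}, Adv. Math. \textbf{219} (2008).

\bibitem{BG} K.~A. Brown and I. Gordon, \emph{Poisson orders, symplectic reflection algebras and representation theory}, J. Reine Angew. Math. \textbf{559} (2003).

\bibitem{BGS} K.~A. Brown, I. Gordon, and C. Stroppel, \emph{Cherednik, Hecke and quantum algebras as free Frobenius and Calabi--Yau extensions}, J. Algebra \textbf{319} (2008).

\bibitem{DNP} C.~M. Drupieski, D.~K. Nakano, and B.~J. Parshall, \emph{Differentiating the Weyl generic dimension formula with applications to support varieties}, Adv. Math. \textbf{229} (2012).

\bibitem{Eisenbud} D. Eisenbud, \emph{Homological algebra on a complete intersection, with an application to group representations}, Trans. Amer. Math. Soc. \textbf{260} (1980).

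\bibitem{EG} P. Etingof and V. Ginzburg, \emph{Symplectic reflection algebras, Calogero--Moser space, and deformed Harish-Chandra homomorphism}, Invent. Math. \textbf{147} (2002).

\bibitem{FP86} E.~M. Friedlander and B.~J. Parshall, \emph{Support varieties for restricted Lie algebras}, Invent. Math. \textbf{86} (1986).

\bibitem{FP88} E.~M. Friedlander and B.~J. Parshall, \emph{Modular representation theory of Lie algebras}, Amer. J. Math. \textbf{110} (1988).

\bibitem{GK} V. Ginzburg and S. Kumar, \emph{Cohomology of quantum groups at roots of unity}, Duke Math. J. \textbf{69} (1993).

\bibitem{Gordon} I. Gordon, \emph{Baby Verma modules for rational Cherednik algebras}, Bull. London Math. Soc. \textbf{35} (2003).

\bibitem{Gulliksen} T.~H. Gulliksen, \emph{A change of ring theorem with applications to Poincar\'e series and intersection multiplicity}, Math. Scand. \textbf{34} (1974).

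\bibitem{KN} G. Kempf and L. Ness, \emph{The length of vectors in representation spaces}, Lecture Notes in Math. \textbf{732}, Springer, 1979.

\bibitem{King} A.~D. King, \emph{Moduli of representations of finite-dimensional algebras}, Quart. J. Math. Oxford \textbf{45} (1994).

\bibitem{Kronheimer} P.~B. Kronheimer, \emph{The construction of ALE spaces as hyper-K\"ahler quotients}, J. Differential Geom. \textbf{29} (1989).

\bibitem{Losev} I. Losev, \emph{Completions of symplectic reflection algebras}, Selecta Math. \textbf{18} (2012).

\bibitem{NP} C. Negron and J. Pevtsova, \emph{Support for integrable Hopf algebras via noncommutative hypersurfaces}, Int. Math. Res. Not. IMRN (2023).

\bibitem{Premet} A. Premet, \emph{Complexity of Lie algebra representations and nilpotent elements of the stabilizers of linear forms}, Math. Z. \textbf{228} (1998).

\bibitem{Shamash} J. Shamash, \emph{The Poincar\'e series of a local ring}, J. Algebra \textbf{12} (1969).

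\bibitem{Tate} J. Tate, \emph{Homology of Noetherian rings and local rings}, Illinois J. Math. \textbf{1} (1957).

\bibitem{Verbitsky} M. Verbitsky, \emph{Hyperholomorphic bundles over a hyperk\"ahler manifold}, J. Algebraic Geom. \textbf{5} (1996).

\end{thebibliography}

\end{document}
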